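\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\n}{\mathfrak n}
\newcommand{\Wh}{\mathsf W}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\VStab}{VStab}
\DeclareMathOperator{\sgn}{sgn}

\title{Periodic zonotopal tilings and degeneracy sets of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

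\begin{document}

\begin{abstract}
Crepeau constructed stability conditions on a graph $G$ from subdivisions of a Lawrence polytope, and so realized every orientable degeneracy set. We extend this construction to a bijection between all stability conditions of a fixed degree and periodic zonotopal tilings. We then settle, for every graph, both parts of a question of Fava, Pagani, and Viviani. We list the graphs on which every degeneracy set comes from a stability condition, and the graphs whose poset of degeneracy sets is ranked. The latter are exactly the graphs on which every stability condition is classical. Both properties hold for all graphs with at most five vertices, and both fail for $K_{3,3}$. Finally, we show that deciding whether a degeneracy set comes from a stability condition is NP-complete in genus two.
\end{abstract}
\maketitle

\section{Introduction}

The smoothable compactified Jacobians of a nodal curve are classified by the \textit{stability conditions} on its dual graph $G$ \cite{PT,Viv,FPV24}. A stability condition $\n$ attaches an integer to each biconnected set of vertices, and its \textit{degeneracy set} $\D(\n)$ records where semistability differs from stability. Degeneracy sets also have an axiomatic definition, and we call one \textit{realizable} if it has the form $\D(\n)$. Stability conditions and degeneracy sets form posets $\VStab(G)$ and $\Deg(G)$. Fava, Pagani, and Viviani asked whether $\Deg(G)$ is ranked of rank $|V(G)|-1$, and whether every degeneracy set is realizable \cite[Question 4.23]{FPV25}. They also asked whether $\VStab(G)$ is ranked.

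Crepeau \cite[Theorem B]{Cre26}, extending \cite{Cre25}, attached a stability condition to each subdivision of the Lawrence polytope of the cographic matroid of $G$. This realizes exactly the \textit{orientable} degeneracy sets, and it misses a realizable set already for $K_4$. Our first result reaches every stability condition, by replacing these subdivisions with periodic tilings.

\begin{mainthm}[Theorem \ref{thm:tilings}]\label{A}
The stability conditions of a fixed degree on a connected graph $G$ are in bijection with the periodic zonotopal tilings of $H_1(G,\R)$. The order on stability conditions corresponds to refinement of tilings.
\end{mainthm}

For \textit{classical} stability conditions, which are those induced by a numerical polarization, such tilings go back to Oda and Seshadri \cite{OS}; see also \cite{ABKS,CPS}. For nondegenerate conditions, periodic decompositions underlie Viviani's Mumford models \cite{Viv}. Theorem \ref{A} needs neither hypothesis and includes the converse. It is a periodic analogue of the Bohne--Dress theorem \cite[Section 2.2]{BLSWZ}.

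To state the next results we need some terminology. The \textit{reduced blocks} of $G$ are obtained from the blocks with at least three vertices by simplifying and then deleting every edge whose two ends separate the block. A \textit{partial wheel} is a cycle, the \textit{rim}, together with a \textit{hub} adjacent to at least two rim vertices. Its \textit{width} is the least length of a rim path containing all neighbors of the hub. Thus the wheel $\Wh_n$ with $n$ spokes has width $n-1$. A \textit{necklace} is obtained from a cycle by choosing edge-disjoint paths $xpy$ of length two and adding, for each, a new vertex $q$ adjacent to $x$, to $y$, and possibly to $p$. The sets $\{p,q\}$ are its \textit{beads}.

\begin{mainthm}[Section \ref{sec:realize}]\label{B}
Every degeneracy set of $G$ is realizable if and only if each reduced block of $G$ is one of the following:
\begin{enumerate}
\item a cycle, $K_5-e$, or $K_5$;
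\item the wheel $\Wh_6$, or a partial wheel of width at most $4$;
\item $K_{2,m}$ with $m\ge4$;
\item a necklace with two beads.
\end{enumerate}
\end{mainthm}

A \textit{rank function} on a poset is an integer function that increases by one along each cover relation.

\begin{mainthm}[Section \ref{sec:ranked}]\label{C}
The following are equivalent:
\begin{enumerate}
\item $\Deg(G)$ has a rank function;
\item $\VStab(G)$ has a rank function;
\item every stability condition on $G$ is classical;
\item every nondegenerate stability condition on $G$ is classical;
\item every degeneracy set of $G$ is realized by a classical stability condition;
\item each reduced block of $G$ is a cycle, $K_5-e$, $K_5$, $\Wh_5$, or a partial wheel of width at most $3$.
\end{enumerate}
In this case all maximal chains of both posets have length $|V(G)|-1$.
\end{mainthm}

Both parts of the question therefore have a negative answer in general. Viviani \cite{Viv} found a nondegenerate nonclassical stability condition on a graph with six vertices, and noted that this is the least possible number. The pairs $(g,n)$ for which all universal stability conditions over $\overline{\mathcal M}_{g,n}$ are classical were found in \cite{Fava,FPV26}, and \cite{FPV26} also studies the poset of universal conditions. Theorem \ref{C} decides classicality for each individual curve.

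Our last result shows that there is no efficient test for realizability unless $\mathrm P=\mathrm{NP}$.

\begin{mainthm}[Section \ref{sec:np}]\label{D}
Deciding whether a degeneracy set is realizable is NP-complete for graphs of genus two. The same holds for orientability.
\end{mainthm}

We do not describe the minimal non-orientable elements of $\Deg(G)$, a problem raised in \cite{Cre26}.

\section{Preliminaries}

\subsection{Graphs}
Let $G=(V,E)$ be connected and loopless, of genus $g(G)=|E|-|V|+1$. We write $\BCon(G)$ for the set of \textit{biconnected} sets, meaning the nonempty proper $W\subset V$ such that $G[W]$ and $G[W^c]$ are connected. A \textit{bond} is a partition of $V$ into two biconnected sets, and a \textit{tribond} is a partition into three; compare \cite{SZ}. Parallel edges do not affect these notions, so graphs are simple except in Subsection \ref{sub:zono} and Section \ref{sec:tilings}. We often omit braces and commas from sets of vertices.

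For a connected minor $H$ of $G$ we always choose branch sets that partition $V$. Bonds and tribonds of $H$ are then bonds and tribonds of $G$.

\begin{lem}\label{lem:reduce}
Let $uv$ be an edge of a $2$-connected graph $G$ such that $G-\{u,v\}$ is disconnected. Then $G\setminus uv$ is $2$-connected and has the same biconnected sets as $G$.
\end{lem}
\begin{proof}
Each component of $G-\{u,v\}$ is adjacent to both $u$ and $v$. If $W\in\BCon(G)$ contains $u$ and $v$, then $W^c$ lies in one component. So $W$ contains another component and stays connected without $uv$. In particular, all singletons remain biconnected.
\end{proof}

We call a $2$-connected graph \textit{reduced} if it has no such edge. By the lemma, a reduced block is $2$-connected, is reduced, and has the same biconnected sets as the original block.

\subsection{Six excluded minors}
Let $\Theta(\ell_1,\dots,\ell_k)$ consist of internally disjoint paths of lengths $\ell_i$ between vertices $u$ and $v$. We use the following graphs, where $i=1,2,3$.
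\begin{itemize}
\item $F_1=K_{3,3}-e$ is the hexagon $123456$ with chords $14$ and $25$. It is $K_4$ with two disjoint edges subdivided.
\item $F_2$ is the prism with triangles $134$, $256$ and further edges $23$, $45$, $61$.
\item $F_3$ is the necklace with beads $12$, $34$, $56$, in cyclic order $12,x,34,y,56,z$, and no edge inside a bead.
\item $F_4$ is a triangle $q_1q_2q_3$ with three paths $q_ip_iv$. It is $K_4$ with the edges at one vertex subdivided.
\item $F_5=\Theta(3,3,3)$ has paths $uq_ip_iv$.
\item $F_6=\Theta(2,2,2,3)$ has paths $ur_iv$ and $upqv$.
\end{itemize}

We need two standard theorems. By Dirac \cite{Dirac}, a $3$-connected graph with no prism minor is a wheel, is $K_5-e$ or $K_5$, or contains $K_{3,3}$. By Tutte's decomposition \cite{CE}, a $2$-connected graph is built from a tree of \textit{parts}. Each part is a cycle, a simple $3$-connected graph, or a \textit{dipole}, which consists of at least three parallel edges. Adjacent parts are glued along a \textit{virtual} edge, which is then deleted, and no two cycles or two dipoles are adjacent. The subgraph beyond a virtual edge $uv$ of a part is its \textit{branch}; it contains a $u$--$v$ path of length at least two.

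\begin{proposition}\label{prop:structure}
A reduced $2$-connected graph $G$ with none of $F_1,\dots,F_6$ as a minor is a cycle, $K_5-e$, $K_5$, a partial wheel, $K_{2,m}$ with $m\ge4$, or a necklace with two beads.
\end{proposition}
\begin{proof}
Since $F_1$ and $F_2$ are excluded, each $3$-connected part is a wheel, $K_5-e$, or $K_5$. For $n\ge4$, the wheel $\Wh_n$ with a subdivided spoke has an $F_1$ minor: keep that spoke and its two neighbors. So such a wheel has no virtual spoke. Every edge of $K_5-e$ or $K_5$ is a spoke of a spanning wheel, so such a part is all of $G$. In a part $K_4$, excluding $F_1$ and $F_4$ forces the virtual edges to lie in a triangle, which we take as the rim.

A dipole with ends $u,v$ has only virtual edges, as $G$ is simple and reduced. Its branches correspond to the components of $G-\{u,v\}$. By $2$-connectivity, a component with two or more vertices carries a $u$--$v$ path of length at least three. If there are $m\ge4$ branches, excluding $F_6$ gives $G=K_{2,m}$. If there are three, excluding $F_5$ shows that some component is a single vertex. We absorb this vertex into the dipole, as the hub of a wheel with two rim edges.

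We may now assume that every part is a cycle or a wheel without virtual spokes. Deleting the hubs leaves a cycle $C$, so we are done if there is at most one wheel. Otherwise, call a wheel an \textit{end} if it is a leaf of the subtree spanned by the wheels. Let $uv$ be the rim edge of an end that leads to the other wheels. Its remaining rim edges give a $u$--$v$ arc of $C$ of length at least two, and its hub is adjacent to $u$ and $v$. Different ends give edge-disjoint arcs. Three ends would give an $F_3$ minor, so there are two, with arcs of lengths $\ell_1$ and $\ell_2$. Contracting the rest of $C$ gives a minor $\Theta(2,2,\ell_1,\ell_2)$. Hence $\ell_1=\ell_2=2$.

A third wheel would lie between the ends. Let $uv$ be its rim edge leading to the first end. The branch of $uv$ has a minor consisting of two $u$--$v$ paths of length two, and the hub gives a third such path. The rest of the rim gives a path of length at least three. Indeed, either it has two or more edges, one of them virtual, or it is one dipole edge whose component has at least two vertices. This is an $F_6$ minor. So there are just two wheels, and $G$ is a necklace with two beads.
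\end{proof}

\subsection{Zonotopes and periodic tilings}\label{sub:zono}
Orient $G$, and let $\partial:\R^E\to\R^V$ be the boundary map. Put $\Hc=\ker\partial=H_1(G,\R)$ and $L=\Hc\cap\Z^E$, and let $\pi:\R^E\to\Hc$ be the orthogonal projection. For $a\in\half\Z$, let $J(a)=[a-\half,a+\half]$ if $a\in\Z$ and $J(a)=\{a\}$ otherwise. For $y\in(\half\Z)^E$, put
\[
Q(y)=\prod_eJ(y_e),\qquad Z(y)=\pi(Q(y)),\qquad N(y)=\{e:y_e\notin\Z\}.
\]
The vectors $\pi(e)$ represent the cographic matroid, so the zonotope $Z(y)$ is full-dimensional exactly when $N(y)$ is a forest. We then call $y$ a \textit{tile}. The facets of $Z(y)$ correspond to the signed cycles $C\in\{0,\pm1\}^E$ such that $N(y)\cup C$ contains no other cycle. The facet with outer normal $C$ is $Z(y^C)$, where
\[
y^C=y+\half\sum_{e\in C\setminus N(y)}C_e\,e.
\]
For each spanning tree $T$, the vectors $\pi(e)$ with $e\notin T$ form a basis of $\pi(\Z^E)$. Give this lattice covolume one. Then the volume of $Z(y)$ is the number of spanning trees containing $N(y)$. By the matrix-tree theorem, the covolume of $L$ is the number of all spanning trees.

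\begin{definition}
A \textit{periodic zonotopal tiling} is an $L$-invariant set $\T$ of tiles whose zonotopes cover $\Hc$, have disjoint interiors, and match along facets: for each facet $Z(y^C)$ with $y\in\T$ there is $z\in\T$ with $z^{-C}=y^C$. A tiling $\T'$ \textit{refines} $\T$ if each $Q(y')$ with $y'\in\T'$ lies in some $Q(y)$ with $y\in\T$.
\end{definition}

\section{Stability conditions and degeneracy sets}

\begin{definition}[\cite{FPV24,FPV25}]
For $\n:\BCon(G)\to\Z$ and $d\in\Z$, associate to each bond or tribond $(W_i)$ the number
\[
\delta=\sum_i\n_{W_i}+\sum_{i<j}|E(W_i,W_j)|-d.
\]
Call $W$ \textit{degenerate} if $\delta=0$ on $(W,W^c)$. Then $\n$ is a \textit{stability condition} of degree $d$ if $\delta\in\{0,1\}$ on bonds, and each tribond has zero, one, or three degenerate parts, with $\delta\in\{1,2\}$, $\delta=1$, or $\delta=0$ respectively. The degenerate sets form $\D(\n)$, and $\n$ is \textit{nondegenerate} if there are none. Conditions of the same degree are ordered pointwise.

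A \textit{degeneracy set} is a subset of $\BCon(G)$ that is closed under complements and never contains exactly two parts of a tribond.
\end{definition}

Adding a divisor changes the degree and preserves all the structure we consider. We therefore fix $d=g(G)-1$, and write $\VStab(G)$ for the conditions of this degree.

\subsection{A symmetric normalization}
Call a triple in $\half\Z$ \textit{balanced} if either some entry is an integer and the sum is $0$, or no entry is an integer and the sum is $\pm\half$. A function on biconnected sets is \textit{odd} if $f(W^c)=-f(W)$.

\begin{lem}
The formula $\n_W=g(G[W])-1+\lceil f(W)\rceil$ identifies stability conditions with the odd functions $f:\BCon(G)\to\half\Z$ that are balanced on every tribond. The degenerate sets are those with $f(W)\in\Z$, and $f'\ge f$ if and only if $J(f'(W))\subseteq J(f(W))$ for all $W$.
\end{lem}
\begin{proof}
Put $s_W=\n_W-g(G[W])+1$. Counting edges gives $\delta=\sum s_{W_i}$ on bonds and tribonds. Set $f(W)=s_W$ for degenerate $W$ and $f(W)=s_W-\half$ otherwise. The bond condition becomes oddness, and the tribond condition becomes balance. Comparing values on $W$ and $W^c$, the order says that $\lceil f'\rceil\ge\lceil f\rceil$ and $\lfloor f'\rfloor\le\lfloor f\rfloor$, which is the stated inclusion.
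\end{proof}

From now on a stability condition is such a function $f$. For $x\in\R$ and $a\in\half\Z$, put
\[
[x]=\half(\lfloor x\rfloor+\lceil x\rceil),\qquad I(a)=\{x:[x]=a\}.
\]
If $x+y+z=0$, then $([x],[y],[z])$ is balanced. In the other direction,
\begin{equation}\label{eq:short}
I(-c)\subseteq I(a)+I(b)\quad\text{for every balanced triple }(a,b,c).
\end{equation}
A \textit{polarization} is a vector $\phi\in\R^V$ with sum zero. We write $\phi_W=\sum_{v\in W}\phi_v$. The \textit{classical} stability conditions are the functions $[\phi]:W\mapsto[\phi_W]$; this is the definition of \cite{FPV24} after shifting $\phi_v$ by $\half\deg(v)-1$. They form the face poset of the arrangement of hyperplanes $\phi_W=k$, $k\in\Z$. We also call the degeneracy sets $\D[\phi]$ classical.

When $G$ is $2$-connected, it is convenient to put
\[
h(W)=f(W)-\sum_{v\in W}f(v),\qquad \mu=-\sum_{v\in V}f(v).
\]
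Then $h$ vanishes on singletons, $h(W)+h(W^c)=\mu$, and
\begin{equation}\label{eq:h}
h(A\sqcup B)=h(A)+h(B)\quad\text{if $A$, $B$, $A\sqcup B$ are biconnected and one is degenerate.}
\end{equation}

\subsection{The poset of degeneracy sets}
A \textit{perturbation} of a degeneracy set $\D$ is an odd function $\epsilon:\D\to\{0,\pm\half\}$ that is balanced on every tribond contained in $\D$. In this language, the order of \cite[Definition 4.18]{FPV25} says that $\D'\ge\D$ when $\D'$ is the zero set of a perturbation of $\D$. We extend perturbations by zero outside $\D$. The following is a form of \cite[Proposition 4.19]{FPV25}.

\begin{lem}\label{lem:perturb}
The stability conditions $f'\ge f$ are the functions $f+\epsilon$, where $\epsilon$ is a perturbation of $\D(f)$. The degeneracy set of $f+\epsilon$ is the zero set of $\epsilon$ in $\D(f)$.
\end{lem}
\begin{proof}
A balanced triple with exactly one integer entry stays balanced when that entry changes by $\pm\half$. So only the tribonds contained in $\D(f)$ constrain $f'-f$.
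\end{proof}

\subsection{Blocks, cycles, and degenerate vertices}
Each bond or tribond of $G$ comes from exactly one block, regarded as a contraction of $G$. Polarizations of $G$ correspond to tuples of polarizations of the blocks. Hence $\VStab(G)$ and $\Deg(G)$ are products over the blocks, and realizability and classicality can be checked block by block. On a block with two vertices everything is classical.

We will use the following criterion for \textit{difference constraints}. Suppose each oriented edge $ij$ of a finite multigraph carries a point or bounded open interval $I_{ij}=-I_{ji}$. If the sum of these sets around each cycle contains $0$, then there are real numbers $y_i$ with $y_j-y_i\in I_{ij}$. To see this, shrink the open intervals slightly to closed ones and take shortest-path potentials.

The next lemma is known; see \cite{PT,FPV24}.

\begin{lem}\label{lem:cycle}
If $g(G)\le1$, then all stability conditions and degeneracy sets of $G$ are classical.
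\end{lem}
\begin{proof}
We may assume that $G$ is a cycle with edges $1,\dots,n$. For $i<j$, let $f(i,j)=-f(j,i)$ be the value of $f$ on the vertices between edges $i$ and $j$. Any three edges give a tribond, so \eqref{eq:short} shows that $\sum I(f(i,j))$ contains $0$ around every closed walk. Thus $f(i,j)=[y_j-y_i]$ for some $y$, and $f$ is classical. A degeneracy set is an equivalence relation on the edges. It is realized by a generic $y$ that is constant on classes.
\end{proof}

\begin{lem}\label{lem:vertex}
Let $vv'$ be an edge of a $2$-connected graph $G$ such that the other neighbors of $v$ are pairwise adjacent. A stability condition or degeneracy set for which $\{v\}$ is degenerate is classical if its restriction to $G/vv'$ is.
\end{lem}
\begin{proof}
If $W\ne\{v\}$ is biconnected and contains $v$ but not $v'$, then $(W\setminus v,v,W^c)$ is a tribond. So $f(W)=f(W\setminus v)+f(v)$, and $W$ is degenerate exactly when $W\setminus v$ is. It suffices to lift a polarization from $G/vv'$ so that $\phi_v=f(v)$, or $\phi_v=0$ in the case of a degeneracy set.
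\end{proof}

\section{Periodic tilings and stability conditions}\label{sec:tilings}

Given $f$, say that $y\in(\half\Z)^E$ \textit{fits} a spanning tree $T$ if $N(y)\subseteq T$ and $(\partial y)_W=f(W)$ for all $W\in\BCon(T)$. The integer coordinates off $T$ can be chosen freely and determine the others. So the vectors fitting $T$ form one $L$-orbit. Let $\T_f$ be the set of vectors that fit some spanning tree.

\begin{thm}\label{thm:tilings}
The map $f\mapsto\T_f$ is a bijection from stability conditions to periodic zonotopal tilings. Moreover, $f'\ge f$ if and only if $\T_{f'}$ refines $\T_f$.
\end{thm}
\begin{proof}
A bond of a spanning tree $T$ cuts only one edge of $T$. Applying $[\,\cdot\,]$ coordinatewise, we get
\begin{equation}\label{eq:round}
(\partial[x])_W=[(\partial x)_W]\quad\text{if $W\in\BCon(T)$ and $x\in\R^E$ is integral off $T$.}
\end{equation}

\textit{From stability conditions to tilings.} Let $y$ fit $T$, let $a\notin T$, and let $C$ be a signed cycle of $U=T+a$. By Lemma \ref{lem:cycle}, $f=[\phi]$ on $\BCon(U)$ for some $\phi$. Let $x$ be the solution of $\partial x=\phi$ that agrees with $y$ off $T$. By \eqref{eq:round} we have $[x]=y$, and $[x+tC]$ fits $U-b$ whenever $b\in C$ and $(x+tC)_b\in\Z$.

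Taking $t=0$ and using basis exchange, we see that $y$ fits every spanning tree containing $N(y)$. Each tree is fitted by exactly one orbit, so the volumes of orbit representatives add up to the covolume of $L$.

Now take a facet $Z(y^C)$, and choose $U=T+a$ containing $N(y)\cup C$, with $a\in C\setminus N(y)$. For small $t>0$ we have $[x+tC]=y^C$. At the first $t>0$ for which a coordinate on $C$ is an integer, $z=[x+tC]$ lies in $\T_f$ and satisfies $z^{-C}=y^C$. So every facet is matched. The zonotopes form a locally finite family, and a generic segment cannot leave their union, so they cover $\Hc$. The volume count shows that their interiors are disjoint.

\textit{From tilings to stability conditions.} Let $\T$ be a tiling. By volume, it has finitely many orbits. Take $y_0\in\T$, a spanning tree $T\supseteq N(y_0)$, and $U=T+a$ with signed cycle $C$. Crossing facets with normal $C$ gives tiles $y_0,y_1,\dots$ with $y_{k+1}^{-C}=y_k^C$. They agree off $C$, and each coordinate on $C$ moves monotonically in the direction of $C$, without skipping or repeating an integer. Two of these tiles are congruent modulo $L$, so they differ by a positive multiple of $C$. Hence for every $b\in C$ some $N(y_k)$ lies in $U-b$.

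By basis exchange, every spanning tree $T$ contains $N(y)$ for some $y\in\T$. The volume count shows that the orbit of this $y$ is unique. Put $f_T(W)=(\partial y)_W$ for $W\in\BCon(T)$.

Return to the sequence $y_k$, and let $p>0$ be least with $a\notin N(y_p)$. Uniqueness gives $y_p=y_0+C$. So each coordinate $b\in C$ is an integer at exactly one index $k_b\in\{0,\dots,p-1\}$. Define $x=y_0$ off $C$, and
\[
x_b=(y_{k_b})_b-C_b\,k_b/p\qquad(b\in C).
\]
Then $y_k=[x+(k/p)C]$ for $0\le k<p$. By \eqref{eq:round}, the functions $f_{T'}$ for all spanning trees $T'\subset U$ are restrictions of the single classical condition $[\partial x]$.

The spanning trees $T$ with $W\in\BCon(T)$ consist of a tree on $W$, a tree on $W^c$, and an edge between them. They are connected by single exchanges, so the $f_T$ glue to one odd function $f$. Every tribond of $G$ is a tribond of some $U$ as above, so $f$ is a stability condition. By construction, it is the unique one with $\T_f=\T$.

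\textit{The order.} Let $y'$ fit $T$ for $f'$. If $y\in\T_f$ and $Q(y')\subseteq Q(y)$, then $y$ agrees with $y'$ off $T$. There is exactly one $y\in\T_f$ that agrees with $y'$ off $T$, and it fits $T$. For $e\in T$ with bond $(W,W^c)$, we have $y_e=\pm f(W)+k$ and $y'_e=\pm f'(W)+k$, with the same sign and the same integer $k$. So $Q(y')\subseteq Q(y)$ exactly when $J(f'(W))\subseteq J(f(W))$ for all $W\in\BCon(T)$.
\end{proof}

\begin{example}
The tilings that refine $\T_0=L$ correspond to the conditions with values in $\{0,\pm\half\}$. For such values, balance is Las Vergnas's criterion for the signs to define a single-element extension of the oriented graphic matroid \cite[Theorem 7.1.8]{BLSWZ}. These extensions correspond to the subdivisions $\mathcal S$ of the Lawrence polytope \cite[Theorem 4.14]{Santos}. We have $\n_W=g(G[W])$ where the sign is positive and $\n_W=g(G[W])-1$ elsewhere, which is Crepeau's condition $\n^{\mathcal S}$. Thus \cite[Theorem B]{Cre26} describes the part of Theorem \ref{thm:tilings} lying above $f=0$.
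\end{example}

\section{Realizing degeneracy sets}\label{sec:realize}

\subsection{Obstructions from the Klein four-group}
A classical degeneracy set is the family of zero-sum sets of a labeling of $V$ by $\R/\Z$. Our first obstructions use the smallest group that does not embed in $\R/\Z$.

\begin{proposition}\label{prop:klein}
If $G$ has one of $F_1,\dots,F_6$ as a minor, then $G$ has a degeneracy set that is not realizable.
\end{proposition}
\begin{proof}
Label the vertices by $(\Z/2)^2=\{0,a,b,c\}$, with total sum zero. The biconnected sets of sum zero form a degeneracy set. A labeling of a minor lifts to $G$ by putting each label on one vertex of its branch set and $0$ on the others. A realization on $G$ would restrict to a realization on the minor. So we may assume that $G=F_i$.

Suppose that $f$ realizes the labeling given below. Write $W\sim W'$ when the sets differ by one vertex and \eqref{eq:h} gives $h(W)=h(W')$.

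For $F_1$ and $F_2$, label $1,\dots,6$ by $a,b,c,a,b,c$. Then
\[
123\sim23\sim234\sim34\sim345\sim45\sim456,\qquad 1\sim14\sim134,\qquad 2\sim25\sim256.
\]
The first chain gives $\mu=2h(123)$, and the others give $\mu=0$. But $h(123)\notin\Z$.

For $F_3$, label also $x,y,z$ by $0$. The same contradiction follows from
\begin{gather*}
12x3\sim2x3\sim2x34\sim x34\sim x34y\sim34y\sim34y5\sim4y5\sim4y56\sim4y56z,\\
x\sim1x\sim1x4\sim1x34,\qquad z\sim2z\sim2z5\sim2z56\sim2z56y.
\end{gather*}

For $F_4$, label $q_i,p_i,v$ by $a,b,c$. Then $\eta_i=h(p_iq_i)\notin\Z$. For $i\ne j$ we have
$q_i\sim q_iq_j\sim q_iq_jp_i\sim q_iq_jp_ip_j$,
so \eqref{eq:h} gives $\eta_i+\eta_j=0$. These three equations force $\eta_1=0$, a contradiction. For $F_5$, label $u$ by $0$ and add $u$ to each set in the chain. Since $h(uq_i)=0$ and $h(uq_ip_i)=\eta_i$, the argument is unchanged.

For $F_6$, label $r_1,r_2,r_3$ by $a,b,c$ and $u,p,q,v$ by $a,c,a,c$. Then $\eta=h(pq)\notin\Z$, and
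\begin{gather*}
ur_1\sim upr_1\sim upr_1r_3\sim upr_3\sim upqr_3,\\
ur_3\sim ur_2r_3\sim ur_2\sim upr_2\sim upqr_2\sim upqr_1r_2\sim upqr_1.
\end{gather*}
By \eqref{eq:h}, these give $h(ur_1)=h(ur_3)+\eta$ and $h(ur_3)=h(ur_1)+\eta$. So $\eta=0$, a contradiction.
\end{proof}

\subsection{Partial wheels}\label{sub:wheels}
The arguments here are combinatorial versions of familiar facts about Poincar\'e's rotation number. Let $G$ be a partial wheel with $n$ rim edges, $r$ spokes, and width $w$. The spokes divide the rim edges into segments of sizes $\ell_1\ge\dots\ge\ell_r$, and $w=n-\ell_1$. Index the rim edges by $\Z/n$ and lift the indices to $\Z$. Let $\sigma:\Z\to\Z$ number the lifted segments consecutively, so that $\sigma(i+n)=\sigma(i)+r$. We arrange that $\sigma\equiv0\pmod r$ on a longest segment $Y$.

Call distinct integers $i,j$ \textit{close} if $|\sigma(i)-\sigma(j)|<r$. For close $i<j$, let $W_{ij}$ be the set of rim vertices between edges $i$ and $j$. These sets and the whole rim $R$ are the biconnected sets avoiding the hub. The tribonds are
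\[
(W_{ij},W_{jk},W_{ik}^c)\ \text{ for pairwise close }i<j<k,\qquad
(W_{ij},W_{j,i+n},R^c)\ \text{ for }0<\sigma(j)-\sigma(i)<r.
\]
Write $f(i,j)=-f(j,i)=f(W_{ij})$. A polarization is given by a sequence $y$ with $y_{i+n}=y_i+t$, where $\phi_{W_{ij}}=y_j-y_i$ and $\phi_R=t$.

A \textit{walk} is a sequence of integers in which consecutive terms are close. A \textit{circuit of winding $k\ge1$} is a walk from some $i$ to $i+kn$ whose terms before the last are distinct modulo $n$. Walks are \textit{disjoint} if they share no residue modulo $n$.

\begin{lem}\label{lem:count}
Let $k\ge2$. A walk on which $\sigma$ varies by more than $(k-1)r$ has at least $k+1$ terms, and at least $k$ terms outside the lifts of $Y$. In particular, a circuit of winding $k$ uses at least $k+1$ rim edges, at least $k$ of them outside $Y$.
\end{lem}
\begin{proof}
Each step changes $\sigma$ by less than $r$, so there are at least $k$ steps. The interval spanned by the values of $\sigma$ meets at least $k$ of the open intervals $(mr,(m+1)r)$, and the walk cannot jump over one. For a circuit, apply this after removing the last term.
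\end{proof}

\begin{proposition}\label{prop:wheeldeg}
If $w\le4$ or $n\le6$, then every degeneracy set of $G$ is realizable. If $w\le3$ or $n\le5$, then every degeneracy set is classical.
\end{proposition}
\begin{proof}
Let $\D$ be a degeneracy set. Suppose first that $R\in\D$. The integers in $K=\{i:0\le\sigma(i)<r\}$ are pairwise close, so $\D$ defines an equivalence relation on $K$. Each remaining set $W_{j,i+n}$, with $i,j\in K$, is degenerate exactly when $W_{ij}$ is. Take $t=0$ and a generic $y$ that is constant on classes.

Now let $R\notin\D$. Let $s(i)$ be the least close $j>i$ with $W_{ij}\in\D$, if there is one. By the first type of tribond, $s$ is injective, and $W_{ij}\in\D$ exactly when $i$ and $j$ lie in the same orbit of $s$. Since $s$ commutes with translation by $n$, an orbit either is finite with distinct residues, or periodically repeats a circuit. The winding of this circuit is not $1$. Otherwise the orbit would contain $i,j,i+n$ with $0<\sigma(j)-\sigma(i)<r$, forcing $R\in\D$.

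Orbits that are not translates of each other are disjoint. By Lemma \ref{lem:count}, two different windings would require $w\ge5$ and $n\ge7$. So all periodic orbits have the same winding $k\ge2$. Take $t=1/k$, or take $t$ irrational if there is no periodic orbit. Choose one orbit $O$ from each family of translates, and a generic number $\theta_O$ for it. Choose $y$ with $y_{i+n}=y_i+t$ and
\[
y_i\equiv\theta_O+mt\pmod\Z\qquad\text{for }i\in O+mn.
\]
The resulting polarization satisfies $\D\subseteq\D[\phi]$. An extra degenerate set $W_{ij}$ can occur only if a periodic orbit exists, $i\in O+mn$ and $j\in O+m'n$ for a finite orbit $O$, and $m'-m$ is a nonzero multiple of $k$. Put $\epsilon(W_{ij})=\half\sgn(m'-m)$ on these sets and $\epsilon=0$ on $\D$. On a tribond in $\D[\phi]$, these are the signs of the cyclic differences of three numbers, so $\epsilon$ is a perturbation. By Lemma \ref{lem:perturb}, $\D$ is realizable.

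If there is an extra set, then $\sigma$ varies by more than $r$ on $O$. Applying Lemma \ref{lem:count} to $O$ and to a periodic orbit gives $w\ge4$ and $n\ge6$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{prop:wheelstab}
If $w\le3$ or $n\le5$, then every stability condition $f$ on $G$ is classical.
\end{proposition}
\begin{proof}
For a walk $P$, let $I(P)$ be the sum of the sets $I(f(i,j))$ over its steps. The two neighbors of a local extremum are close or equal, so by \eqref{eq:short} removing it can only shrink $I(P)$. Hence $0\in I(P)$ for every closed walk.

Put $I_R=I(f(R))$. We claim that $I(P)/k$ meets $I_R$ for every walk $P$ from $i$ to $i+kn$ with $k\ge1$. We may assume that $P$ is increasing. Replace each term by its representative in $K=\{j:0\le\sigma(j)<r\}$. This gives a closed walk. Up to translation, exactly $k$ steps $(a,b)$ are changed, each into $(a,b-n)$. The second type of tribond gives $I(f(a,b-n))\subseteq I(f(a,b))-I_R$. So $0\in I(P)-kI_R$, as claimed. For $k=1$ it follows that $I_R\subseteq I(P)$, because $I(P)$ is an integer point or an open interval with integer ends.

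By Lemma \ref{lem:count}, two circuits $P,P'$ of windings $k,k'\ge2$ share a residue. Start both there, and follow $k'$ translates of $P$ forward and then $k$ translates of $P'$ backward. This walk is closed, so $I(P)/k$ meets $I(P')/k'$.

Finitely many pairwise intersecting intervals have a common point. So there is $t\in I_R$ with $kt\in I(P)$ for every circuit $P$ of every winding $k$. For this $t$, the conditions $y_j-y_i\in I(f(i,j))$ with $y_{i+n}=y_i+t$ are difference constraints on $\Z/n$. We have checked their cycle condition, so they have a solution.
\end{proof}

To go the other way we need a supply of circuits. Consider the cyclic words
\[
321,\quad 2121;\qquad\qquad 4321,\quad 32121,\quad 212121.
\]
The digits denote different segments, numbered in cyclic order, and the letters of a word denote distinct edges in those segments. Always moving forward to the next lift of the next edge gives an increasing circuit, whose winding is the number of descents. So a set of edges distributed among segments as $(1,1,1)$ or $(2,2)$ supports a circuit of winding $2$. A set distributed as $(1,1,1,1)$, $(2,2,1)$, or $(3,3)$ supports one of winding $3$. Call these circuits \textit{basic}.

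\begin{lem}\label{lem:basic}
If $w\ge4$ and $n\ge6$, there are two disjoint basic circuits of winding $2$. If $w\ge5$ and $n\ge7$, there are disjoint basic circuits of windings $2$ and $3$.
\end{lem}
\begin{proof}
If $\ell_2\le2$, we can choose six (respectively seven) edges with at most two in each segment. List them segment by segment and assign them alternately to the two circuits.

For the first assertion, use $(2,2)$ and $(1,1,1)$ if $\ell_2=3$, and $(2,2)$ twice if $\ell_2\ge4$. For the second, use $(2,2)$ and $(3,3)$ if $\ell_2\ge5$, and $(1,1,1)$ and $(3,3)$ if $\ell_2=4$. If $\ell_2=3$ and $\ell_3\ge2$, use $(1,1,1)$ and $(2,2,1)$. If $\ell_2=3$ and $\ell_3=1$, then $r\ge4$, and we use $(2,2)$ and $(1,1,1,1)$.
\end{proof}

\begin{proposition}\label{prop:wheelbad}
If $w\ge5$ and $n\ge7$, then $G$ has a degeneracy set that is not realizable.
\end{proposition}
\begin{proof}
Extend disjoint basic circuits of windings $2$ and $3$ periodically to subsets $O_2,O_3\subset\Z$. Call their translates by multiples of $n$ \textit{orbits}, and let $s$ be the successor map in an orbit. Declare $W_{ij}$ and its complement degenerate when $i$ and $j$ lie in the same orbit. No orbit contains both $i$ and $i+n$, so this is a degeneracy set.

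Suppose $f$ realizes it. On each orbit choose an integer function $\alpha$ with $\alpha(s(i))=\alpha(i)+f(i,s(i))$. For distinct orbits $O,O'$ and a close pair $(i,j)\in O\times O'$, put
\[
c=f(i,j)+\alpha(i)-\alpha(j)\notin\Z.
\]
Replace the smaller entry of the pair by its successor. The three integers involved are pairwise close and give a tribond with a degenerate part, so $c$ is unchanged. Repeating this takes any close pair to the pair of first elements of $O$ and $O'$ beyond a given large threshold. Hence $c$ does not depend on the pair.

Let $A,B\in\Z$ be the increments of $\alpha$ over one period of $O_2$ and of $O_3$. Translating a close pair in $O_2\times O_3$ by $6n$ gives $3A=2B$, so $A$ is even. Next take $O=O_2$ and $O'=O_2+n$, with $\alpha(j)=\alpha(j-n)$ on $O'$. If $(i,j)\in O\times O'$ is close, so is $(j+n,i+n)\in O\times O'$. Adding the two expressions for $c$ gives $2c=\alpha(j+n)-\alpha(j-n)=A$. So $A$ is odd, a contradiction.
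\end{proof}

\subsection{The remaining blocks}
For stability conditions, the next result overlaps with the small cases treated in \cite{Viv,FPV26}.

\begin{proposition}\label{prop:k5}
All stability conditions and degeneracy sets of $K_5$ and $K_5-e$ are classical.
\end{proposition}
\begin{proof}
If a singleton is degenerate, Lemma \ref{lem:vertex} reduces the claim to $K_4=\Wh_3$. Assume that none is. Every bond has a side that is a vertex or an edge, and every edge is disjoint from another edge. We have $h(ij)\in\{0,\pm\half\}$ for each edge $ij$, with $h(ij)=0$ exactly when $ij$ is degenerate. Writing $\phi_i=f(i)+x_i$, we need $x\in(-\half,\half)^5$ with $\sum x_i=\mu$ and $\half\sgn(x_i+x_j)=h(ij)$.

For disjoint edges $ij$ and $kl$, the sum of $f$ over the corresponding tribond is $h(ij)+h(kl)-\mu$. Since $\mu\notin\Z$, after replacing $f$ by $-f$ if necessary we have $\mu\in\{\half,\frac32\}$. If $\mu=\frac32$, then every $h(ij)$ equals $\half$, and we take $x_i=\frac3{10}$.

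If $\mu=\half$, then $h=\half$ on at least one of any two disjoint edges. So the edges with $h\le0$ lie in a star or a triangle. Start from $x=\frac16(-1,1,1,1,1)$ or $x=\frac14(0,0,0,1,1)$, respectively. The sums $x_i+x_j$ vanish on the star or triangle and are positive elsewhere. The vanishing sums and $\sum x_i$ are linearly independent, so a small change of $x$ gives any required signs.

Finally, a degeneracy set without singletons contains no two disjoint edges, so the same construction realizes it.
\end{proof}

\begin{proposition}\label{prop:k2m}
Every degeneracy set $\D$ of $K_{2,m}$, $m\ge4$, is realizable.
\end{proposition}
\begin{proof}
Let the two sides be $\{u,v\}$ and $M$. The bonds are given by $\{x\}$ and $u\cup S$, for $x\in M$ and $S\subseteq M$. Each tribond has two parts $u\cup S$ and $\{x\}$. Let $M'$ be the set of nondegenerate vertices of $M$. Put $f(x)=\half$ on $M'$ and $f(x)=0$ on $M\setminus M'$. Choose
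\[
f(u\cup S)\in\half|S\cap M'|+\{0,\half\}
\]
to be an integer exactly when $u\cup S\in\D$. Every tribond sum lies in $\{0,\pm\half\}$. It is an integer exactly when the tribond has one or three degenerate parts, so $f$ is balanced.
\end{proof}

\begin{proposition}\label{prop:necklace}
Every degeneracy set $\D$ of a necklace with two beads is realizable.
\end{proposition}
\begin{proof}
Suppose a vertex of a bead is degenerate, and contract it into a neighbor outside the bead. Lemmas \ref{lem:vertex} and \ref{lem:reduce} reduce the claim to a partial wheel of width at most two, where Proposition \ref{prop:wheeldeg} applies. So assume that no bead vertex is degenerate.

List the vertices cyclically as $x_1,B_1,\dots,x_k,B_k$, where each $B_i$ is a bead or is empty. A \textit{prefix} is a set $U=x_1\cup B_1\cup\dots\cup x_i\cup S$ with $S\subseteq B_i$. A bead $pq$ gives a \textit{square} of prefixes $U,Up,Upq,Uq$. Let $\Gamma$ be the graph on prefixes in which $U\subset U'$ are adjacent when $U'\setminus U$ is biconnected. It is a complete graph with some diagonals of the two squares removed. Its edges represent all bonds, and its triangles represent all tribonds. Two edges represent the same bond only if they are opposite sides of a square.

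Let $\Delta$ be the spanning subgraph of degenerate edges; it contains no side of a square. Suppose that a component of $\Delta$ contains both ends of a nondegenerate edge of $\Gamma$. Choose such an edge whose ends are nearest in $\Delta$. Together with a shortest path it forms an induced cycle of $\Gamma$, which is not a triangle. The non-edges of $\Gamma$ form a matching, so this cycle has length four. Its vertices are the ends of one diagonal from each square. Any other vertex is adjacent in $\Gamma$ to all four. If it were adjacent to one of them in $\Delta$, the tribond axiom would make it adjacent in $\Delta$ to all four, and would then make the chosen edge degenerate. So the component is just this path with three edges.

Thus no side of a square lies within a component, and no nondegenerate edge lies in a triangle within a component.

Place the components at distinct points of $\R/\Z$ so that the two diagonals of each square do not cross. This is possible because, in a random cyclic order, each square has crossing diagonals with probability at most $\frac13$. Lift the position of each prefix $U$ to a real number $y_U$. In a square, choose $y_{Up},y_{Uq}\in(y_U,y_U+1)$. Since the diagonals do not cross, we can choose
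\[
\max(y_{Up},y_{Uq})<y_{Upq}<\min(y_{Up},y_{Uq})+1.
\]
Then $f(U'\setminus U)=[y_{U'}-y_U]$ equals $\half$ on all sides of squares, so it is well defined. It is balanced on every triangle, and its degenerate edges are those within components. By Lemma \ref{lem:perturb}, adding $\half$ on the degenerate edges outside $\Delta$ realizes $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $G$ is a reduced block. For the listed graphs, apply Lemma \ref{lem:cycle} and Propositions \ref{prop:wheeldeg}, \ref{prop:k5}, \ref{prop:k2m}, and \ref{prop:necklace}. By Proposition \ref{prop:structure}, any other reduced block has some $F_i$ as a minor, or is a partial wheel other than $\Wh_6$ with $w\ge5$. In the second case $n\ge7$. Apply Proposition \ref{prop:klein} or \ref{prop:wheelbad}.
\end{proof}

\section{Ranked posets and classical stability conditions}\label{sec:ranked}

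The obstruction in this section is a linear dependence that no tribond detects, as in the non-Pappus configuration.

\begin{definition}
A polarization $\phi$ is \textit{overdetermined} if $\D[\phi]$ contains no tribond, but contains a nonempty family $W_1,\dots,W_k$ from distinct bonds that covers all vertices equally often. A strictly increasing chain of classical conditions is \textit{tight} if it ends at a nondegenerate condition, and no degeneracy set lies strictly between those of consecutive terms under inclusion. A \textit{defect} is a pair $[\phi_0]\le[\phi]$ such that $\phi$ is overdetermined and a tight chain starts at $[\phi_0]$.
\end{definition}

\begin{lem}\label{lem:defect}
If $G$ has a defect, then statements (1)--(5) of Theorem \ref{C} all fail.
\end{lem}
\begin{proof}
Every polarization $\psi$ satisfies $\sum\psi_{W_i}=0$, and every odd function $\D[\phi]\to\{0,\pm\half\}$ is a perturbation. Perturbing only the bond of $W_1$ gives a degeneracy set that contains $W_2,\dots,W_k$ but not $W_1$. It is not classical. A nowhere zero perturbation that is positive on every $W_i$ gives a nondegenerate condition. If this were $[\psi]$, then $\psi_{W_i}>\phi_{W_i}$ for all $i$, which is impossible. So (3)--(5) fail.

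Let $c_0$ and $c$ be the codimensions of the faces containing $\phi_0$ and $\phi$. Let $b$ be the number of bonds in $\D[\phi]$. The linear dependence gives $b>c$. The tight chain has length at most $c_0$, and both it and its image in $\Deg(G)$ consist of covers. A second chain runs through faces from $[\phi_0]$ to $[\phi]$, and then reaches an adjacent chamber by perturbing one bond at a time. Its length is $c_0-c+b>c_0$. In $\Deg(G)$ both chains run from $\D[\phi_0]$ to $\emptyset$, so (1) fails.

Distinct bonds give nonparallel hyperplanes. So a wall between adjacent chambers has just one degenerate bond, and is covered by both chambers in $\VStab(G)$. A rank function would therefore be constant on chambers, and the same two chains show that (2) fails.
\end{proof}

\begin{lem}\label{lem:defectminor}
If $G$ has $K_{2,4}$, $F_1$, $F_2$, $F_4$, or $F_5$ as a minor, then $G$ has a defect.
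\end{lem}
\begin{proof}
We give vertex weights $\omega$ of total zero on each minor, and zero-sum biconnected sets from distinct bonds that cover all vertices equally often.
\begin{itemize}
\item Pair the vertices of $F_1$ as $15,24,36$, and those of $F_2$ as $12,35,46$. Pair the vertices of $K_{2,4}$ so that the two of degree four form a pair. Give the vertices of the three pairs weights $1$, $2$, and $-3$. All eight transversals are connected. Take the four that differ from a fixed one in an even number of places.
\item On $F_4$, give $q_i,p_i,v$ the weights $1,-2,3$. Take the sets $q_iq_{i+1}p_i$ and $(q_iq_{i+1}p_{i+1})^c$ for $i\in\Z/3$.
\item On $F_5$, give $u,v$ weight $-3$ and the other vertices weight $1$. Take $uq_ip_iq_{i+1}$ and $(uq_ip_iq_{i-1})^c$ for $i\in\Z/3$.
\end{itemize}
Every nonempty zero-sum set has at least three vertices, and there are at most eight vertices. So no three such sets partition the vertices.

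Let $H$ be the contraction of $G$ along the branch sets. It contains the minor as a spanning subgraph, so it is $2$-connected. Let $\phi_0$ be generic subject to having sum zero on each branch set; then $\D[\phi_0]=\BCon(H)$. Put each weight on one vertex of its branch set. For small $\varepsilon>0$, the polarization $\phi=\phi_0+\varepsilon\omega$ is overdetermined and $[\phi]\ge[\phi_0]$.

Contract $H$ to a point one edge at a time, keeping it $2$-connected while it has at least three vertices. This is possible by choosing an edge of the reduced block at each stage. Adding successively smaller multiples of $\partial e$ to $\phi_0$, for the contracted edges $e$, gives a classical chain. Its degeneracy sets are $\BCon(H')$ for the successive graphs $H'$.

To see that the chain is tight, let $\D$ be a degeneracy set with $\BCon(H'/uv)\subseteq\D\subseteq\BCon(H')$. Suppose that $W\in\BCon(H')$ contains $u$ but not $v$, and let $A$ be a component of $H'[W\setminus u]$. Since $u$ is not a cut vertex, $(W\setminus A,A,W^c)$ is a tribond, and $A\in\BCon(H'/uv)$. By induction, $W\in\D$ exactly when $\{u\}\in\D$. So $\D$ equals one of its two bounds.
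\end{proof}

\begin{lem}\label{lem:defectwheel}
A partial wheel with $w\ge4$ and $n\ge6$ has a defect.
\end{lem}
\begin{proof}
Use the notation of Subsection \ref{sub:wheels}. By Lemma \ref{lem:basic} there are two disjoint basic circuits of winding $2$; extend them periodically to $O,O'\subset\Z$. Take $t=\half$, with $y\equiv0$ on $O$ and $y\equiv\varepsilon$ on $O'$ modulo $\Z$, and with $y$ generic on the unused residues. Let $\phi_0$ correspond to $\varepsilon=0$, and $\phi$ to a small $\varepsilon>0$.

Terms two steps apart in these circuits are not close. So the degenerate bonds of $\phi$ are just the steps of the circuits, and they contain no tribond. The steps of each circuit cover the rim twice. The steps of one and the complements of the steps of the other show that $\phi$ is overdetermined.

Starting at $\phi_0$, move $y$ by successively smaller amounts on the residues of $O'$, one at a time. Moving the residue of $i\in O'$ removes the bonds between $i$ and the unmoved $j\in O\cup O'$ close to $i$. Consecutive such $j,j'$ are close, because the unmoved set contains $O$. So $i,j,j'$ give a tribond whose third bond remains degenerate. A degeneracy set containing the remaining bonds therefore contains all or none of the removed ones.

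In the end only the steps of $O$ remain. Their linear forms are independent, since $t$ is free and the winding is nonzero. We can remove them one at a time, which completes a tight chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (6). Lemma \ref{lem:cycle} and Propositions \ref{prop:wheeldeg}, \ref{prop:wheelstab}, and \ref{prop:k5} give (3)--(5). Then $\VStab(G)$ is the face poset of a subdivision of $\R^{|V|-1}$ into polytopes, so its maximal chains have length $|V|-1$. By (5) and Lemma \ref{lem:perturb}, a maximal chain of $\Deg(G)$ lifts to $\VStab(G)$. The lift is maximal because $f<f'$ implies $\D(f)<\D(f')$. This proves the last assertion, and with it (1) and (2).

Suppose that some reduced block is not listed in (6). The graphs $F_3$, $F_6$, $K_{2,m}$ with $m\ge4$, and necklaces with two beads all have a $K_{2,4}$ minor. So by Proposition \ref{prop:structure}, Lemma \ref{lem:defectminor} or \ref{lem:defectwheel} applies to this block. By Lemma \ref{lem:defect}, (1)--(5) fail for the block. They fail for $G$ by the product decomposition.
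\end{proof}

\begin{corollary}
Both parts of \cite[Question 4.23]{FPV25} have a positive answer for all graphs with at most five vertices, and hence for all stable curves of genus at most three. Both have a negative answer for every graph with a $K_{3,3}-e$ minor, and hence for some stable curve of each genus $g\ge4$. The simple $3$-connected graphs on which every degeneracy set is realizable are $K_4$, $\Wh_4$, $\Wh_5$, $\Wh_6$, $K_5-e$, and $K_5$.
\end{corollary}
\begin{proof}
Each $F_i$ has at least six vertices. So by Proposition \ref{prop:structure}, a reduced block with at most five vertices satisfies Theorem \ref{C}(6). A stable curve of genus $g$ has at most $2g-2$ components, and for $g\ge4$ there is one with dual graph $K_{3,3}$. The rest follows from Proposition \ref{prop:klein}, Lemmas \ref{lem:defect} and \ref{lem:defectminor}, and Theorem \ref{B}.
\end{proof}

\section{The complexity of realizability}\label{sec:np}

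The input is a graph of genus two with a list of its degenerate sets. By \cite[Theorem C]{Cre26}, $\D$ is orientable exactly when $\D\ge\BCon(G)$, that is, when it is realized by some $f$ with values in $\{0,\pm\half\}$.

\begin{proof}[Proof of Theorem \ref{D}]
In genus two a tribond cuts at most four edges. Both problems are therefore integer linear feasibility problems of polynomial size, and lie in NP. We reduce from the NP-complete problem of coloring a set red and blue so that no member of a given family of three-element subsets is monochromatic \cite{Lovasz}.

Let $G$ consist of three $u$--$v$ paths, with edge sets $X,Y,Z$. Define $f(x,x')=-f(x',x)$ for two edges of one path as in Lemma \ref{lem:cycle}, numbering the edges from $u$. Let $f(x,y,z)$ be the value of $f$ on the side containing $u$ of the bond that cuts $x,y,z$. The tribond conditions say that
\[
\bigl(f(x,x'),f(x',x''),f(x'',x)\bigr)\quad\text{and}\quad\bigl(f(x,y,z),f(x,x'),-f(x',y,z)\bigr)
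\]
are balanced, and likewise for $Y$ and $Z$. They do not depend on the order of the edges along the paths.

For each element $\nu$, put a group of edges $a_\nu,b_\nu,c_\nu$ in $X$. For each given subset $S=\{\nu_1,\nu_2,\nu_3\}$, put a group $d_S,e_{S,1},e_{S,2},e_{S,3}$ in $X$. For $i\in\Z/3$, \textit{link} the triple $(a_{\nu_i},b_{\nu_i},c_{\nu_i})$ to $(d_S,e_{S,i},e_{S,i+1})$. For each link from $(x_1,x_2,x_3)$ to $(x'_1,x'_2,x'_3)$, add new edges $y_1,y_2,y_3\in Y$ and $z,z'\in Z$. Declare the six bonds $(x_j,y_j,z)$ and $(x'_j,y_j,z')$ degenerate. Any two declared bonds differ in at least two coordinates, so they form a degeneracy set $\D$.

Suppose that $f$ realizes $\D$. Put $o(x_1,x_2,x_3)=\sum_jf(x_j,x_{j+1})=\pm\half$. In each link,
\[
f(x_{j+1},y_{j+1},z)=f(x_j,y_j,z)+f(x_j,x_{j+1})+f(y_j,y_{j+1}).
\]
Summing over $j\in\Z/3$, and doing the same for $z'$, gives $o(x_1,x_2,x_3)=-o(y_1,y_2,y_3)=o(x'_1,x'_2,x'_3)$. Color $\nu$ by the sign of $o(a_\nu,b_\nu,c_\nu)$. No $S$ is monochromatic, because
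\[
\sum_io(d_S,e_{S,i},e_{S,i+1})=o(e_{S,1},e_{S,2},e_{S,3})=\pm\half.
\]

Conversely, take a valid coloring. Order $X$ group by group, with the element groups first, and with $a_\nu$ and $d_S$ first in their groups. Put $b_\nu<c_\nu$ exactly when $\nu$ is red, and $e_{S,i}<e_{S,i+1}$ exactly when $\nu_i$ is red. This is possible since $S$ is not monochromatic. Linked triples are then ordered in the same way. So for the $k$th link there is a strictly increasing $\xi_k:X\to\R$ with $\xi_k(x'_j)=\xi_k(x_j)+1$. Put $\xi_k(y_j)=-\xi_k(x_j)$, $\xi_k(z)=0$, and $\xi_k(z')=-1$.

Order $Y$ by increasing link number and $Z$ by decreasing link number, using $\xi_k$ within each link. For two edges $p<p'$ of one path, set $f(p,p')=\half$. For $y$ in link $k$ and $z$ in link $l$, set
\[
f(x,y,z)=\begin{cases}\half\sgn(k-l)&k\ne l,\\[2pt]\half\sgn\bigl(\xi_k(x)+\xi_k(y)+\xi_k(z)\bigr)&k=l.\end{cases}
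\]
This function is nondecreasing in each variable and vanishes exactly on $\D$. A triple $(a,\half,-b)$ with $a\le b$ in $\{0,\pm\half\}$ is balanced unless $a=b=0$. So $f$ is a stability condition, and $\D$ is orientable. Hence colorability, orientability of $\D$, and realizability of $\D$ are equivalent.
\end{proof}

\section{Tool and Computational Resource Disclosure}
This paper was written by an AI language model. No proof relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{ABKS} Y. An, M. Baker, G. Kuperberg, and F. Shokrieh, \textit{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \textit{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CPS} K. Christ, S. Payne, and T. Shen, \textit{Compactified Jacobians as Mumford models}, arXiv:1912.03653.

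\bibitem{Cre25} N. Crepeau, \textit{Generalized break divisors and triangulations of Lawrence polytopes}, arXiv:2505.09719.

\bibitem{Cre26} N. Crepeau, \textit{Stability conditions and subdivisions of Lawrence polytopes}, arXiv:2610.00591.

\bibitem{CE} W. H. Cunningham and J. Edmonds, \textit{A combinatorial decomposition theory}, Canad. J. Math. \textbf{32} (1980), 734--765.

\bibitem{Dirac} G. A. Dirac, \textit{Some results concerning the structure of graphs}, Canad. Math. Bull. \textbf{6} (1963), 183--210.

\bibitem{Fava} M. Fava, \textit{On a combinatorial classification of fine compactified universal Jacobians}, arXiv:2403.17871.

\bibitem{FPV24} M. Fava, N. Pagani, and F. Viviani, \textit{A complete theory of smoothable compactified Jacobians of nodal curves}, arXiv:2412.03532.

\bibitem{FPV25} M. Fava, N. Pagani, and F. Viviani, \textit{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

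\bibitem{FPV26} M. Fava, N. Pagani, and F. Viviani, \textit{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455.

\bibitem{Lovasz} L. Lov\'asz, \textit{Coverings and colorings of hypergraphs}, Proc. Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing, 1973, 3--12.

\bibitem{OS} T. Oda and C. S. Seshadri, \textit{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem{PT} N. Pagani and O. Tommasi, \textit{Stability conditions for line bundles on nodal curves}, Forum Math. Sigma (2024), arXiv:2309.08509.

\bibitem{Santos} F. Santos, \textit{Triangulations of oriented matroids}, Mem. Amer. Math. Soc. \textbf{156} (2002), no. 741.

\bibitem{SZ} D. Slilaty and T. Zaslavsky, \textit{Cobiased graphs: single-element extensions and elementary quotients of graphic matroids}, arXiv:2401.17616.

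\bibitem{Viv} F. Viviani, \textit{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\end{thebibliography}

\end{document}
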